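\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\baselineskip 16pt

\title{A short existence proof for almost resolvable cycle systems with odd cycle length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem, completed by Wang and Cao, that for odd $k\ge 3$ and $t\ge 1$ an almost resolvable $k$-cycle system of order $2kt+1$ exists unless $k=3$ and $t\le 2$. Each of the orders $2k+1$, $4k+1$ and $6k+1$ is obtained from graceful paths by one construction, valid for every odd $k\ge 5$. No congruence classes or small values of $k$ have to be separated in these constructions.
\end{abstract}

\section{Introduction}

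Throughout, $K_v$ is the complete graph of order $v$, and $[a,b]$ is the interval of integers $\{a,a+1,\ldots,b\}$. A partition of the edges of $K_v$ into cycles of length $k$ is a {\it $k$-cycle system} of order $v$.

Let $v=2kt+1$. Then no family of vertex-disjoint $k$-cycles can cover all $v$ vertices. A family of $2t$ vertex-disjoint $k$-cycles misses just one vertex and is an {\it almost parallel class}, while a family of $t$ vertex-disjoint $k$-cycles is a {\it half-parallel class}. A $k$-cycle system of order $v$ is {\it almost resolvable}, or a $k$-ARCS$(v)$, if it splits into $kt$ almost parallel classes and one half-parallel class.

These systems were first studied for $k=3$ by Vanstone et al., under the name of Hanani triple systems.

\begin{theorem}{\rm (\cite{VSS})}\label{hanani}
For $t\ge 1$, a $3$-{\rm ARCS}$(6t+1)$ exists if and only if $t\ge 3$.
\end{theorem}

For longer odd cycles, Cao, Niu and Tang \cite{CNT} reduced large orders to the order $2k+1$ by means of cycle frames. In a complete multipartite graph, a {\it holey $C_k$-factor} is a family of vertex-disjoint $k$-cycles covering precisely the vertices outside one part. A {\it $k$-cycle frame of type $g^t$} is a partition into holey $C_k$-factors of the edges of the complete multipartite graph with $t$ parts of size $g$. We need one case of the existence theorem of Buratti, Cao, Dai and Traetta.

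\begin{theorem}{\rm (\cite{BCDT})}\label{frame}
For odd $k\ge 3$ and $t\ge 4$, there is a $k$-cycle frame of type $(2k)^t$.
\end{theorem}

There is no such frame for $t=2$ or $3$, since deleting a part then leaves a bipartite graph. So the orders $2k+1$, $4k+1$ and $6k+1$ call for direct constructions. After work on small $k$ in \cite{CNT,NC}, Wang, Lu and Cao \cite{WLC} settled the orders $2k+1$ and $6k+1$, and Wang and Cao \cite{WC} settled the order $4k+1$. The outcome is the following theorem.

\begin{theorem}{\rm (\cite{WC})}\label{main}
Let $k\ge 3$ be odd and let $t\ge 1$. A $k$-{\rm ARCS}$(2kt+1)$ exists if and only if $(k,t)\notin\{(3,1),(3,2)\}$.
\end{theorem}

The construction for the order $4k+1$ in \cite{WC} distinguishes twelve classes of $k$ modulo $24$ and lists special cycles for seventeen small values of $k$. The construction for the order $6k+1$ in \cite{WLC} also has many cases.

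In this paper, we prove Theorem~\ref{main} with a single construction for each of the three orders. The idea is that one path, made by doubling a graceful path, supplies all but two of the differences between two orbits of vertices. Only a fixed number of edges then remain to be checked, and the check does not depend on $k$. We use no results without proof other than Theorem~\ref{hanani} for $k=3$ and Theorem~\ref{frame} for $t\ge 4$. The earlier proof relies on both of them too.

\section{Preliminary}

From now until Section~6, $k=2m+1$ with $m\ge 2$. We work on the vertex set $(\Z_k\times R)\cup\{\infty\}$, where $|R|=2t$, and call $\Z_k\times\{r\}$ {\it row $r$}. First coordinates are written as integers and read modulo $k$.

An edge $\{(x,r),(y,s)\}$ is {\it pure} if $r=s$ and {\it mixed} otherwise. The {\it length} of a pure edge is the integer $d\in[1,m]$ with $y-x\equiv\pm d\pmod k$. For $r\ne s$ and a graph or family of graphs $H$, let $\Delta_{(r,s)}H$ be the multiset of the differences $y-x\in\Z_k$ over all edges $\{(x,r),(y,s)\}$ of $H$.

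Our first lemma is the usual method of pure and mixed differences. Versions of it are the starting point of \cite{WC,WLC}.

\begin{lemma}\label{diff}
Let $\F$ consist of $t$ almost parallel classes on $(\Z_k\times R)\cup\{\infty\}$ which, taken together, satisfy the following conditions:\\
$(i)$ exactly one edge joins $\infty$ to each row;\\
$(ii)$ $\Delta_{(r,s)}\F=\Z_k$ whenever $r\ne s$;\\
$(iii)$ in each row every length in $[1,m]$ occurs exactly once, except that each of $t$ rows omits one length, which is $1$, $2$ or $m$.\\
Then there is a $k$-{\rm ARCS}$(2kt+1)$ whose half-parallel class avoids $\infty$.
\end{lemma}

\begin{proof}
Let $\Z_k$ act by translation on first coordinates, fixing $\infty$. Every orbit of edges has size $k$. By $(i)$--$(iii)$, $\F$ has exactly one edge in each orbit, apart from the $t$ orbits given by the omitted lengths. Hence the $kt$ translates of the classes in $\F$ partition the edges outside these $t$ orbits. Since $1$, $2$ and $m$ are coprime to $k$, each omitted orbit is a $k$-cycle. These $t$ cycles lie in different rows, so they form a half-parallel class.
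\end{proof}

A {\it graceful path} on an interval $I$ of $n+1$ integers is an ordering of $I$ in which the absolute differences of consecutive terms are $1,2,\ldots,n$ in some order; see Rosa \cite{R}. Call $x\in I$ a {\it starting point} of $I$ if some graceful path on $I$ begins with $x$. It is known that every element is a starting point \cite{FFG}, but an easy special case is enough here.

\begin{lemma}\label{grace}
For $n\ge 1$, the elements $a$, $a+1$ and $a+n$ are starting points of $[a,a+n]$.
\end{lemma}

\begin{proof}
We may take $a=0$. The zigzag $(0,n,1,n-1,\ldots)$ and its reflection $(n,0,n-1,1,\ldots)$ are graceful. For the starting point $1$ and $n\le 3$, use $(1,0)$, $(1,2,0)$ and $(1,2,0,3)$. For $n\ge 4$, take by induction a graceful path on $[0,n-3]$ beginning with $1$. The map $x\mapsto n-1-x$ turns it into a graceful path on $[2,n-1]$ beginning with $n-2$. Putting $1,n,0$ in front adds the differences $n-1$, $n$ and $n-2$.
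\end{proof}

The next lemma provides all but two of our base cycles. Its first part doubles a graceful path; for a related use of doubling in the Oberwolfach problem, see \cite{BT}. Zigzags between two rows also occur in \cite{WC,WLC}.

\begin{lemma}\label{blocks}
Let $r\ne s$, let $I$ and $J=I+c$ be intervals of $m$ integers, and put $W=(I\times\{r\})\cup(J\times\{s\})$. Let $x$ be a starting point of $I$.\\
$(1)$ There is a path $P$ with vertex set $W$ and ends $(x,r)$, $(x+c,s)$ such that all its edges are mixed and $\Delta_{(r,s)}P=\Z_k\setminus\{c-m,c+m\}$.\\
$(2)$ For any starting point $y$ of $J$, there is a $k$-cycle on $W\cup\{\infty\}$ consisting of the mixed edge $\{(x,r),(y,s)\}$ and, in each of the rows $r$ and $s$, one edge to $\infty$ and one pure edge of each length in $[1,m-1]$.
\end{lemma}

\begin{proof}
(1) Let $(g_1,\ldots,g_m)$ be a graceful path on $I$ with $g_1=x$. In the sequence
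\[
g_1,g_2,\ldots,g_m,g_m,\ldots,g_2,g_1,
\]
replace a term $g$ by $(g,r)$ if its position is odd, and by $(g+c,s)$ if its position is even. The two positions of $g_i$ have opposite parities, so we obtain a path $P$ on $W$ with the stated ends. Its middle edge has difference $c$, and the two edges arising from $g_i,g_{i+1}$ have differences $c\pm(g_{i+1}-g_i)$. Thus $\Delta_{(r,s)}P=[c-m+1,c+m-1]$.

(2) Place a graceful path on $I$ beginning with $x$ in row $r$, and a graceful path on $J$ beginning with $y$ in row $s$. Join their first vertices to each other and their last vertices to $\infty$.
\end{proof}

Joining both ends of the path in (1) to a vertex outside $W$ gives a $k$-cycle. We call it an {\it apex cycle}, and the added vertex is its {\it apex}. We call the cycle in (2) a {\it bridge cycle}, and its mixed edge is its {\it bridge}.

Finally, we fix some notation. Put $A=[1,m]$ and $B=[-m,-1]$, so that $A$, $B$ and $\{0\}$ partition $\Z_k$. Put
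\[
(z_0,z_1,\ldots,z_m)=(0,m,1,m-1,\ldots),\qquad w_i=z_i-m .
\]
The $z_i$ run through $[0,m]$ and the $w_i$ run through $[-m,0]$, both with successive absolute differences $m,m-1,\ldots,1$. In particular $(z_1,\ldots,z_m)$ is a graceful path on $A$. Note that $w_0=-m$, $w_1=0$ and $|w_m-w_{m-2}|=1$.

An edge $\{(x,r),(x+m,s)\}$ is said to have {\it type $r\to s$}. If $r=s$, it is pure of length $m$. If $r\ne s$, then one edge of type $r\to s$ and one of type $s\to r$ supply exactly the two differences omitted by the path of Lemma~\ref{blocks}(1) with $c=0$.

\section{$k$-ARCS$(4k+1)$}

We begin with the order treated in \cite{WC}.

\begin{lemma}\label{t2}
For every odd $k\ge 5$, there is a $k$-{\rm ARCS}$(4k+1)$.
\end{lemma}

\begin{proof}
Let $R=\{1,2,3,4\}$. We apply Lemma~\ref{diff} to $F_1=\{C_1,C_2,C_3,C_4\}$ and $F_2=\{C_5,C_6,C_7,C_8\}$. The first six cycles are the following apex cycles, all with $c=0$.
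\[
\begin{array}{c|c|c|c|c}
 & \text{vertices of the path} & \text{ends} & \text{apex} & \text{types at the apex}\\ \hline
C_1 & A\times\{1,3\} & (m,1),\ (m,3) & (0,4) & 4\to1,\ \ 4\to3\\
C_2 & A\times\{2,4\} & (m,2),\ (m,4) & \infty & \\
C_3 & B\times\{1,4\} & (-m,1),\ (-m,4) & (0,2) & 1\to2,\ \ 4\to2\\
C_4 & B\times\{2,3\} & (-m,2),\ (-m,3) & (0,3) & 2\to3,\ \ 3\to3\\ \hline
C_5 & A\times\{1,2\} & (m,1),\ (m,2) & (0,3) & 3\to1,\ \ 3\to2\\
C_6 & B\times\{3,4\} & (-m,3),\ (-m,4) & (0,4) & 3\to4,\ \ 4\to4
\end{array}
\]
Let $C_7$ be a bridge cycle on $(B\times\{1\})\cup(A\times\{3\})\cup\{\infty\}$ with bridge $\{(1-m,1),(1,3)\}$, which has type $1\to3$. These seven cycles exist by Lemmas~\ref{grace} and~\ref{blocks}. Let
\[
C_8=\big((0,1),\ (z_1,4),\ldots,(z_m,4),\ (w_m,2),\ (w_{m-2},2),\ldots,(w_0,2)\big),
\]
where the $w_i$ are taken in decreasing order of $i$ and only $w_{m-1}$ is skipped. This is a $k$-cycle. Its three mixed edges have types $1\to4$, $2\to4$ and $2\to1$. Its pure edges have the lengths $[1,m-1]$ in row $4$ and the lengths $[1,m]\setminus\{2\}$ in row $2$.

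The cycles of $F_1$ cover each vertex other than $(0,1)$ once, and those of $F_2$ cover each vertex other than $(w_{m-1},2)$ once. So both are almost parallel classes.

The neighbors of $\infty$ lie in rows $2,4$ in $C_2$ and in rows $1,3$ in $C_7$, which gives $(i)$. Each of the six pairs of rows carries one path of the table, and the remaining twelve mixed edges have the twelve types $r\to s$ with $r\ne s$. This gives $(ii)$. Row $3$ receives every length once from $C_4$ and $C_7$, and so does row $4$ from $C_6$ and $C_8$. Row $1$ receives every length but $m$ from $C_7$, and row $2$ every length but $2$ from $C_8$. This gives $(iii)$.
\end{proof}

\section{$k$-ARCS$(2k+1)$ and $k$-ARCS$(6k+1)$}

For the order $2k+1$ we put all mixed edges but one into a single cycle, as is done in \cite{WLC}. The choice below avoids the two cases modulo $4$ used there.

\begin{lemma}\label{t1}
For every odd $k\ge 5$, there is a $k$-{\rm ARCS}$(2k+1)$ whose half-parallel class avoids $\infty$.
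\end{lemma}

\begin{proof}
Let $R=\{1,2\}$. The graceful path $(z_m,\ldots,z_1)$ shows that $z_m$ is a starting point of $A$. Let $C_1$ be an apex cycle with path on $A\times\{1,2\}$, ends $(z_m,1),(z_m,2)$ and apex $(w_m,1)$. The edges at the apex have types $1\to1$ and $1\to2$. Let
\[
C_2=\big(\infty,\ (w_m,2),\ldots,(w_0,2),\ (w_1,1),\ldots,(w_{m-1},1)\big).
\]
This $k$-cycle has one mixed edge, of type $2\to1$. Its pure edges have the lengths $[1,m]$ in row $2$ and the lengths $[2,m-1]$ in row $1$ (none if $m=2$).

The two cycles cover each vertex other than $(w_0,1)$ once. They satisfy the conditions of Lemma~\ref{diff}, with the length $1$ omitted in row $1$.
\end{proof}

For the order $6k+1$ we use an additional symmetry of order $3$.

\begin{lemma}\label{t3}
For every odd $k\ge 5$, there is a $k$-{\rm ARCS}$(6k+1)$.
\end{lemma}

\begin{proof}
Let $R=\Z_6$. Lemmas~\ref{grace} and~\ref{blocks} give the following five apex cycles.
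\[
\begin{array}{c|c|c|c|c|c}
 & (r,s) & I & J & \text{ends} & \text{apex}\\ \hline
C_1 & (0,3) & [m,2m-1] & [1,m] & (m+1,0),\ (2,3) & (0,2)\\
C_2 & (3,5) & [m+1,2m] & [1,m] & (m+1,3),\ (1,5) & (m-1,0)\\
C_3 & (4,5) & [0,m-1] & [1-m,0] & (m-1,4),\ (0,5) & (0,3)\\
C_4 & (2,4) & [m+1,2m] & [m+1,2m] & (2m,2),\ (2m,4) & (m,4)\\
C_5 & (2,1) & [1,m] & [3,m+2] & (m,2),\ (m+2,1) & (m+1,5)
\end{array}
\]
They also give a bridge cycle $C_6$ on $([-1,m-2]\times\{0\})\cup([2-m,1]\times\{1\})\cup\{\infty\}$ with bridge $\{(0,0),(1,1)\}$.

The first coordinates used by these six cycles, each once, are $[-1,2m-1]$ in row $0$, $[2-m,m+2]\setminus\{2\}$ in row $1$, $[0,2m]$ in rows $2,3,4$, and $[1-m,m+1]$ in row $5$. So $F=\{C_1,\ldots,C_6\}$ is an almost parallel class. Let $\sigma$ fix $\infty$ and send $(x,r)$ to $(x,r+2)$. We apply Lemma~\ref{diff} to $\F=\{F,\sigma F,\sigma^2F\}$.

In $F$, the vertex $\infty$ is joined to one even row and one odd row, which gives $(i)$. The pure edges of $F$ are those of $C_6$, with the lengths $[1,m-1]$ in rows $0$ and $1$, and the edge $\{(m,4),(2m,4)\}$ of length $m$. Hence $(iii)$ holds, with the length $m$ omitted in the three odd rows.

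For $(ii)$, observe that $\Delta_{(r,s)}\F$ is the union of the multisets $\Delta_{(r+2j,s+2j)}F$ for $j=0,1,2$. The fifteen pairs of rows form five orbits under $\sigma$, and each orbit carries one of the five paths. The next table gives the differences $c\pm m$ omitted by that path, reduced using $2m+1\equiv0$. It then lists, in the same order, the edges of $F$ which supply them.
\[
\begin{array}{c|c|c|ll}
\text{pairs of rows} & \text{path of} & \text{omitted} & \multicolumn{2}{c}{\text{supplied by}}\\ \hline
(0,3),(2,5),(4,1) & C_1 & 1,\ 2 & \{(m,2),(m+1,5)\}, & \{(m-1,0),(m+1,3)\}\\
(3,5),(5,1),(1,3) & C_2 & 0,\ 1 & \{(0,3),(0,5)\}, & \{(m+1,5),(m+2,1)\}\\
(4,5),(0,1),(2,3) & C_3 & 1,\ 2 & \{(0,0),(1,1)\}, & \{(0,2),(2,3)\}\\
(2,4),(4,0),(0,2) & C_4 & m,\ -m & \{(m+1,0),(0,2)\}, & \{(2m,2),(m,4)\}\\
(2,1),(4,3),(0,5) & C_5 & 1-m,\ 2-m & \{(m-1,4),(0,3)\}, & \{(m-1,0),(1,5)\}
\end{array}
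\]
These ten edges are the bridge and the nine mixed edges at the apexes, that is, all the mixed edges of $F$ outside the five paths. So $(ii)$ holds.
\end{proof}

\section{$k$-ARCS$(2kt+1)$ for $t\ge 4$}

The remaining orders come from the frame construction of \cite{CNT}, whose proof we include.

\begin{lemma}\label{t4}
For every odd $k\ge 5$ and every $t\ge 4$, there is a $k$-{\rm ARCS}$(2kt+1)$.
\end{lemma}

\begin{proof}
Take the frame of Theorem~\ref{frame}, with parts $G_1,\ldots,G_t$. Every vertex has degree $2k(t-1)$ and so lies in $k(t-1)$ holey factors. Hence every part is missed by the same number $h$ of holey factors, and $(t-1)h=k(t-1)$. Thus $h=k$.

Add a vertex $\infty$ and place the system of Lemma~\ref{t1} on each $G_i\cup\{\infty\}$. Now every edge of $K_{2kt+1}$ lies in exactly one cycle. Match the $k$ almost parallel classes on $G_i\cup\{\infty\}$ with the $k$ holey factors missing $G_i$. The unions of the matched pairs are $kt$ almost parallel classes of $K_{2kt+1}$. One cycle remains inside each $G_i$, and these $t$ cycles form a half-parallel class.
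\end{proof}

\section{Concluding remarks}

Theorem~\ref{hanani} deals with $k=3$, including the two exceptions, and Lemmas~\ref{t2}, \ref{t1}, \ref{t3} and~\ref{t4} deal with all odd $k\ge5$ and all $t\ge1$. Together they prove Theorem~\ref{main}.

For $k\ge 5$ and $t\le 3$ the proof uses no external result. In particular, Lemma~\ref{t2} replaces Sections~3 and~4 of \cite{WC}, and it also covers $k=5,7,9$, which are quoted there from earlier papers. It would be interesting to find a direct construction of the same kind for all $t$, which would make cycle frames unnecessary.

\end{document}
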